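\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cl}{\overline}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\avg}{avg}
\title[The Neumann problem in dimension five]{Rigidity for the Neumann problem of the Monge--Amp\`ere equation in a half space of dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

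\begin{document}
\begin{abstract}
We consider smooth convex solutions of $\det D^2u=1$ on a closed half
space whose normal derivative is linear on the boundary. Jian and Tu
showed that such a solution is a quadratic polynomial in dimension two,
and in higher dimensions under a quadratic growth assumption. We remove
the growth assumption in all dimensions up to five. In every dimension we
show that a nonquadratic solution grows linearly along two independent
rays, which weakens their assumption. The main tool is a maximum principle
for the gap in the Hermite--Hadamard inequality along segments parallel to
a hyperplane.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
By the work of J\"orgens \cite{Jo}, Calabi \cite{Ca} and Pogorelov
\cite{Po}, quadratic polynomials are the only convex solutions of
$\det D^2u=1$ in $\R^n$. Theorems of this kind in a half space describe
the limits that occur in boundary regularity theory. They were obtained
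by Savin \cite{S1,S2} for the Dirichlet problem and by Jian and Tu
\cite{JT1} for the Neumann problem.

Write $X=(x,z,t)\in\R\times\R^{n-2}\times\R$ and $\Omega=\{t>0\}$.
The subject of this paper is the problem
\begin{equation}\label{eq:main}
 \begin{gathered}
 \det D^2u=1\quad\hbox{in }\Omega,\\
 u_t=ax\quad\hbox{on }\partial\Omega,
 \end{gathered}
\end{equation}
where $a$ is a constant. Jian and Tu proved that a convex viscosity
solution is quadratic if $n=2$, if $a=0$, or if
\begin{equation}\label{eq:JT}
 u(0,z,0)=O(|z|^2)\quad\hbox{as }|z|\to\infty.
\end{equation}
This leaves the question of whether \eqref{eq:JT} is needed when $n\ge3$.
We answer it for smooth solutions in dimensions three, four and five.

\begin{theorem}\label{thm:five}
Let $2\le n\le5$, and let $u\in C^\infty(\cl\Omega)$ be a convex solution
of \eqref{eq:main}. Then $u$ is a quadratic polynomial.
\end{theorem}

Thus $u=\frac{(ax+kt)^2}{2k}+Q(x,z)$, where $k>0$ and $Q$ is a convex
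quadratic polynomial with $k\det D^2Q=1$. Part of the proof is independent
of the dimension and gives the following statement.

\begin{theorem}\label{thm:all}
Let $n\ge5$, and let $u\in C^\infty(\cl\Omega)$ be a convex solution of
\eqref{eq:main}. If $u$ is not quadratic, there are
$A_1,A_2\in\cl\Omega$, with linearly independent $(x,t)$ components, such
that $u(\tau A_i)=O(\tau)$ as $\tau\to\infty$. In particular, $u$ is
quadratic whenever
\begin{equation}\label{eq:growth}
 u(0,z,0)=o\bigl(|z|^{2+\frac4{n-4}}\bigr)\quad\hbox{as }|z|\to\infty.
\end{equation}
\end{theorem}

We do not decide here whether some growth assumption is necessary for
$n\ge6$, and we do not treat solutions that are singular on
$\partial\Omega$.

\subsection{Half space problems and earlier work}
Savin \cite{S2} classified the solutions of $\det D^2u=t^\alpha$ with
quadratic Dirichlet data under a growth bound, which cannot be dropped
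even in the plane. Jian and Wang \cite{JW} proved a Bernstein theorem in a
half space for an equation from affine geometry. Wang and Zhou \cite{WZ}
treated degenerate Dirichlet and Neumann problems in the half plane by the
partial Legendre transform.

When the Neumann data vanish, the gradient image lies in a half space and
the boundary is sent to its boundary. For $\det D^2u=1$ one can then
reflect the solution. Weighted equations with this boundary condition were
studied by Jhaveri and Savin \cite{JS} and, without growth assumptions, by
Li, Liu, Ma and Zhang \cite{LLMZ}. For $a\ne0$ the gradient image is not
known in advance and there is no reason for it to be convex, so the
boundary theory of optimal transport is not available. In \cite{JT1},
condition \eqref{eq:JT} is what controls the shape of the sections.

On bounded domains, the Neumann problem was solved by Lions, Trudinger and
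Urbas \cite{LTU}, and oblique problems were studied by Urbas \cite{Ur}.
Problem \eqref{eq:main} is the model at a boundary point, and it enters in
this way into the Schauder estimates of Jian and Tu \cite{JT2}.

\subsection{The proof}
Take $a=1$. It is enough to show that $\zeta=\frac{u_t-x}{t}$ is constant.
We work with interior sections that touch $\partial\Omega$ at one point.
Their shape is governed by the interior theory. Our upper barriers are
variants of the function $u-\frac n2tu_t$ of \cite[Section~3]{JT1}. They
also involve the Legendre transform, for which such a function is used in
\cite[Lemma~3.3]{LLMZ}.

Section~\ref{sec:two} contains a maximum principle for
\begin{equation}\label{eq:Lambda}
 \Lambda(X^0,X^1)=\frac{u(X^0)+u(X^1)}2
 -\int_0^1u\bigl((1-\tau)X^0+\tau X^1\bigr)\,d\tau,
\end{equation}
where the two points are constrained to lie on a common hyperplane of a
parallel family. Maximum principles in several points go back to Korevaar
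\cite{Ko} and Ishii and Lions \cite{IL}; see \cite{HLT} for a recent use in
interior Monge--Amp\`ere estimates. We couple the two points by triangular
matrices, as in Knothe's proof of the Brunn--Minkowski inequality
\cite{Kn}, and we use the equation at every point of the segment. For
$n=5$ this yields strict convexity of order $5.9$.

In Section~\ref{sec:rays} we prove Theorem~\ref{thm:all}. For $n=5$, a
volume count like that of Caffarelli \cite{C2} then shows that the $z$
projection of $\{u\le h\}\cap\partial\Omega$ has volume $O(h^{1/2})$.
In Section~\ref{sec:five} we construct a supersolution of the linearized
Neumann problem which localizes the maximum principle for $\Lambda$. We
find that the same projection contains a ball of radius $ch^{1/5.9}$ in
$\R^3$. Since $5.9<6$, this is a contradiction.

\subsection{Notation}
We put $y=(x,z)$ and regard $Du=(Y,p)=(\xi,q,p)$ and $v=X\cdot Du-u$ as
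functions of $X$. We set
\[
 \beta(X,X')=u(X)-u(X')-Du(X')\cdot(X-X')\ge0.
\]
Lebesgue measure is denoted by $|\cdot|$ and the mean over $B$ by
$\avg_B$. We write $f\lesssim g$ for $f\le Cg$, and $f\approx g$ when both
$f\lesssim g$ and $g\lesssim f$. The dependence of the constants is stated
in each section.

\section{Preliminaries}\label{sec:pre}
The case $a=0$ is contained in \cite[Theorem~1.1]{JT1}. Adding
$\frac12|z'|^2$ in new variables $z'$, we may assume $n\ge5$. A diagonal
change of $x$ and $z$ gives $a=1$. Subtracting an affine function of $y$,
we arrange $u(0)=0$ and $Du(0)=0$. Then $u,v\ge0$, and
$u\ge c|X|-C$ for some $c>0$ because $D^2u(0)>0$. We keep these
normalizations throughout. In the rest of this section, constants depend
only on $n$ unless indicated.

\subsection{The linearized operator}
Let $L=u^{ij}\partial_{ij}$, $\langle f,g\rangle=u^{ij}f_ig_j$ and
$|\nabla f|^2=\langle f,f\rangle$. The words harmonic and superharmonic
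refer to $L$, which is also of divergence form. Affine functions and first
derivatives of $u$ are harmonic, and $\langle X_i,u_j\rangle=\delta_{ij}$.
Moreover,
\[
 \begin{gathered}
 Lu=Lv=L\beta(\cdot,X')=L\beta(X',\cdot)=n,\\
 \langle\beta(X',\cdot),f\rangle=(X-X')\cdot Df.
 \end{gathered}
\]
We also use $\cL f=t^{-1}L(tf)=Lf+2\langle\log t,f\rangle$.

The function $t\zeta=p-x$ is harmonic, positive in $\Omega$, and zero on
$\partial\Omega$. If $\zeta$ is a constant $k$, then
$u=\frac{(x+kt)^2}{2k}+Q(y)$ with $Q$ convex and $k\det D^2Q=1$ in
$\R^{n-1}$. Hence \emph{$u$ is quadratic if $\zeta$ is constant.}

We use repeatedly the following consequence of John's lemma and the
comparison principle. If $f$ is convex and $\det D^2f=1$ on a convex set
$G$, then
\begin{equation}\label{eq:vol}
 0\le f\le h\ \hbox{ on }G\quad\Longrightarrow\quad|G|\lesssim h^{n/2}.
\end{equation}

Define the convex functions
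\[
 u^*(Y,p)=\sup_{\cl\Omega}\,(Y\cdot y+pt-u),\qquad
 w(Y)=\sup_y\,\bigl(Y\cdot y-u(y,0)\bigr).
\]
Both vanish at the origin, $0\le w\le u^*$, and $u^*$ is nondecreasing in
$p$. We have $v=u^*(Du)$, and $v=w(Y)$ on $\partial\Omega$. Let $\cY$ be
the open convex set of those $Y$ for which $u(y,0)-Y\cdot y\to\infty$ as
$|y|\to\infty$. A convex function has the same asymptotic slope along
parallel rays. Therefore, for $Y\in\cY$ and $t\ge0$, there is a unique
point $X(Y,t)$ at level $t$ with $D_yu=Y$, and $(Y,t)$ are smooth
coordinates on $\cl\Omega$. At $X(Y,0)$ we have $p=x=w_\xi(Y)$. If
$p>w_\xi(Y)$, a minimum point of $u-Y\cdot y-pt$ cannot lie on
$\partial\Omega$.

\subsection{Sections touching the boundary}
Fix $Y_0\in\cY$, which we call the base, and put
$X_0=(y_0,0)=X(Y_0,0)$. For $T>0$ let $X'=X(Y_0,T)$,
$h=v(X')-v(X_0)$ and $d=p(X')-p(X_0)$. Then
\begin{equation}\label{eq:beta}
 \beta(X,X')=\beta(X,X_0)+h-td.
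\end{equation}
Thus $S=\{\beta(\cdot,X')<h\}$ is a bounded subset of $\Omega$, and
$X_0\in\partial S$. Let $\cE=\{V:D^2u(X')[V,V]\le h\}$. We recall the
interior estimates of Pogorelov, Calabi and Caffarelli for a section
\cite{C1,Fi,Gu}: there are $c_0,C>0$ such that
\[
 X'+2c_0\cE\subset S\subset X'+C\cE,\qquad
 \tfrac12D^2u(X')\le D^2u\le2D^2u(X')\quad\hbox{on }S'=X'+c_0\cE,
\]
and, in affine coordinates in which $\cE$ is the unit ball, the third
derivatives of $u/h$ are bounded by $C$ on $S'$. We call $S'$ the core.
The usual estimates for uniformly elliptic equations hold for $L$ there.

The maximum of $t$ on $\cE$ is $(hu^{tt})^{1/2}$, so
$T^2\approx hu^{tt}(X')$. On the other hand, $d$ and $h$ have derivatives
$1/u^{tt}$ and $T/u^{tt}$ with respect to $T$. Hence the derivative of
$\log h$ with respect to $\log T$ is bounded above and below. We take the
height $h\in(0,\infty)$ as the parameter, write $X_h$ for $X'$, and set
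$P=h/T$. There is $\gamma\in(0,\frac12]$ such that, for $H\ge h$,
\begin{equation}\label{eq:scales}
 \begin{gathered}
 \Bigl(\frac Hh\Bigr)^{\gamma}\le\frac{T(H)}{T(h)}\le\Bigl(\frac Hh\Bigr)^{C},\\
 d(h)=\int_0^hP(h')\frac{dh'}{h'}\ge P(h),\qquad
 d(H)\lesssim\Bigl(\frac Hh\Bigr)^{1-\gamma}d(h).
 \end{gathered}
\end{equation}

Define $b$ by $X_h-X_0=T(b,1)$, and introduce the ellipsoids
\[
 K=\cE\cap\{t=0\},\qquad
 E=\{\eta\in\R^{n-1}:|\eta\cdot y|\le h\hbox{ for all }y\in K\}.
\]
Since $|\cE|\approx h^{n/2}$,
\begin{equation}\label{eq:KE}
 |K|\approx h^{\frac n2-1}P,\qquad|E|\approx\frac{h^{n/2}}P.
\end{equation}
By \eqref{eq:beta} the sections increase with $h$, so $K(h)\subset CK(H)$
for $H\ge h$. Put
\[
 \hat y=y-y_0-bt,\qquad\hat Y=Y-Y_0,\qquad\hat p=p-p(X_h)+b\cdot\hat Y.
\]
By convexity, every $X\in\cl\Omega$ satisfies
\begin{equation}\label{eq:size}
 X-X_h\in C\Bigl(1+\frac{\beta(X,X_h)}h\Bigr)\cE,\qquad
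 \hat y\in C\Bigl(1+\frac{\beta(X,X_h)}h\Bigr)K.
\end{equation}
Finally, let $F=(X-X_0)\cdot(Du-Du(X_h))$. Direct calculation gives
\begin{equation}\label{eq:F}
 \begin{gathered}
 F=\hat y\cdot\hat Y+t\hat p=\beta(X,X_h)+\beta(X_0,X)-h,\\
 T\hat p=(X_h-X_0)\cdot(Du-Du(X_h))=\beta(X_0,X)-\beta(X_h,X)-h.
 \end{gathered}
\end{equation}
On $\partial\Omega$ we have $F=\beta(X,X_0)+\beta(X_0,X)$, which does not
depend on $h$.

The boundary of the gradient image is the graph of $w_\xi$. It is close to
a plane in the following integral sense.

\begin{lemma}\label{lem:L1}
There is $c_1>0$ such that $Y_0+c_1E\subset\cY$ and, for
$Y\in Y_0+c_1E$,
\[
 X(Y,T)\in S',\qquad w(Y)-w(Y_0)-y_0\cdot\hat Y\le h.
\]
Moreover,
\[
 \int_{Y_0+c_1E}\bigl|w_\xi(Y)-p(X_h)+b\cdot\hat Y\bigr|\,dY\lesssim h^{n/2}.
\]
\end{lemma}
\begin{proof}
For small $c_1$, the Hessian bounds show that $D_yu(S'\cap\{t=T\})$
contains $Y_0+c_1E$, and \eqref{eq:size} gives
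\begin{equation}\label{eq:c1}
 |\eta\cdot\hat y|\le\tfrac13\bigl(h+\beta(X,X_h)\bigr)
 \quad(\eta\in c_1E,\ X\in\cl\Omega).
\end{equation}
At $X=X(Y,0)$ we get $F=\hat y\cdot\hat Y\le\frac13(2h+F)$. Hence
$w(Y)-w(Y_0)-y_0\cdot\hat Y=\beta(X_0,X)\le F\le h$, and $\hat p\le0$ by
\eqref{eq:F}. The integral is therefore the measure of the set of $(Y,p')$
with $Y\in Y_0+c_1E$ and $w_\xi(Y)<p'\le p(X_h)-b\cdot\hat Y$. For such a
pair, $u-Y\cdot y-p't$ differs by a constant from
\[
 \beta(X,X_h)-\hat Y\cdot\hat y+t\bigl(p(X_h)-b\cdot\hat Y-p'\bigr).
\]
This function equals $h$ at $X_0$ and is at least
$\frac13(2\beta(X,X_h)-h)$. It has a minimum in
$\Omega\cap\{\beta(\cdot,X_h)\le2h\}$, where $Du=(Y,p')$. Since $Du$
preserves volume, the estimate follows from \eqref{eq:vol}.
\end{proof}

\subsection{Barriers}
We next construct an upper and a lower barrier. Neither requires
information on the sections of $u(\cdot,0)$.

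\begin{lemma}\label{lem:upper}
Set
\[
 \sigma=\frac2h(F-nt\hat p)+\frac{4nt}T,\qquad
 O=\Bigl\{X\in\Omega:t<\frac T{2n},\ F<h\Bigr\}.
\]
On $O$ we have $\beta(X,X_h)+\beta(X_0,X)<2h$. The function $\sigma$ is
harmonic, nonnegative in $O$, and at least $1$ on $\partial O\cap\Omega$.
The function $\bar\sigma$ equal to $\min(\sigma,1)$ in $O$ and to $1$ in
$\Omega\setminus O$ is superharmonic and continuous up to
$\partial\Omega$, where it equals $\min(2F/h,1)$.
\end{lemma}
\begin{proof}
The first assertion is \eqref{eq:F}, and it shows that $O$ is bounded. We
have $LF=2n$ and $L(t\hat p)=2$. By \eqref{eq:F}, $T\hat p\le F$ and
$F\ge-h$, so
\[
 \sigma\ge\frac{2F}h\Bigl(1-\frac{nt}T\Bigr)+\frac{4nt}T\ge1
 \quad\hbox{on }\partial O\cap\Omega.
\]
On $\partial\Omega$, $\sigma=2F/h\ge0$. The remaining assertions follow
from the maximum principle.
\end{proof}

\begin{lemma}\label{lem:lower}
For each $M\ge1$ there is $c(M)>0$ such that every nonnegative harmonic
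function $g$ in $\Omega$ satisfies
\[
 \frac{g(X)}t\ge c(M)\frac{g(X_h)}T
 \quad\hbox{if }\beta(X_h,X)\le Mh\hbox{ and }0<t\le\frac{2T}{n+2}.
\]
\end{lemma}
\begin{proof}
Write $\beta_1=\beta(X,X_h)$ and $\beta_2=\beta(X_h,X)$. We first show that
\begin{equation}\label{eq:engulf}
 \beta_2\le Mh\quad\Longrightarrow\quad t\le C(M)T,\quad\beta_1\le C(M)h.
\end{equation}
For $V\in c_0\cE$,
\[
 0\le\beta(X_h+V,X)=\beta_2+\beta(X_h+V,X_h)-V\cdot(Du(X)-Du(X_h)).
\]
Using both $V$ and $-V$, we bound the last term by $(M+1)h$. Thus
$\beta(\cdot,X)\le2(M+1)h$ on the convex hull of $X$ and $S'$. By
\eqref{eq:vol}, $X-X_h\in C(M)\cE$. Since
$\beta_1\le(X-X_h)\cdot(Du(X)-Du(X_h))$, this proves \eqref{eq:engulf}.

Let $\Sigma=\beta_1/t+\beta_2/T$. We have $t\cL\beta_2=(n+2)t-2T$, and so
\[
 \begin{gathered}
 t\cL\Sigma=n-2+(n+2)\frac tT,\\
 t|\nabla\Sigma|^2\ge4t\Bigl\langle\frac{\beta_1}t,\frac{\beta_2}T\Bigr\rangle
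 =\frac{4t}T(X-X_h)\cdot D\frac{\beta_1}t=4\Sigma.
 \end{gathered}
\]
By \eqref{eq:engulf}, the set
$\Gamma=\{\beta_2\le2Mh,\ t=\frac{2T}{n+2}\}$ lies in $\{\Sigma\le M'P\}$
for some $M'=M'(M)\ge1$. The set $\{\Sigma\le2M'P\}$ is compact in
$\Omega$, because $\beta_1\ge h$ on $\partial\Omega$, and $t\le C(M)T$ on
it. Hence $\cL\Sigma^{-N}\ge0$ there, away from $X_h$, for a large
$N=N(M)$. For small $c$, the set $\{\Sigma\le cP\}$ lies in
$X_h+\frac{c_0}2\cE$, where $g/t\gtrsim g(X_h)/T$ by Harnack's inequality.
Comparing $g/t$ with a multiple of $\Sigma^{-N}-(2M'P)^{-N}$, we obtain
$g/t\ge c(M)g(X_h)/T$ on $\Gamma$.

The function $t(1-\frac{\beta_2}{2Mh})$ is subharmonic in the bounded set
$\{\beta_2<2Mh,\ 0<t<\frac{2T}{n+2}\}$ and vanishes on its boundary
outside $\Gamma$. A second comparison proves the lemma.
\end{proof}

\section{A maximum principle for pairs of points}\label{sec:two}
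Let $s\ne0$ and $e$ be linear functions on $\R^n$. We consider pairs with
$s(X^0)=s(X^1)$, and denote this common value by $s$. For $r>2$ and $M>0$,
let $\Psi$ be one of the functions
\[
 M|e(X^1-X^0)|^r,\qquad M|e(X^1-X^0)|^rs^{1-r}\quad(s>0).
\]
Both are convex functions of the pair. Recall $\Lambda\ge0$ from
\eqref{eq:Lambda}.

\begin{proposition}\label{prop:two}
There are $r>2$ and $\kappa>0$, depending only on $n$, with $r=5.9$ when
$n=5$, such that the following holds. If $\varphi_0,\varphi_1\ge0$ are
smooth and $L\varphi_i\le\kappa$, then
\[
 G=\Lambda(X^0,X^1)+\varphi_0(X^0)+\varphi_1(X^1)-\Psi(X^0,X^1)
\]
has no negative local minimum on
$\{(X^0,X^1)\in\Omega\times\Omega:s(X^0)=s(X^1)\}$. The functions
$\varphi_i$ need only be defined near the points in question.
\end{proposition}
\begin{proof}
Put $\omega(\tau)=\tau^2+\frac{r(r-1)}2\tau(1-\tau)$,
$\nu=2-\frac4n\ge1$, and
\[
 I=\int_0^1\omega(\tau)^{1/n}\tau^\nu\,d\tau.
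\]
Clearly $I>\frac12$ for large $r$. For $n=5$ and $r=5.9$ we have
$\frac{r(r-1)}2=14.455>1.7^5$. By concavity of the fifth root,
\[
 \begin{aligned}
 I&=\int_0^1\tau^{7/5}\bigl(\tau+14.455(1-\tau)\bigr)^{1/5}d\tau\\
 &\ge\int_0^1\tau^{7/5}\bigl(1+0.7(1-\tau)\bigr)\,d\tau=\frac{205}{408}>\frac12.
 \end{aligned}
\]
Fix $0<\kappa<n(I-\frac12)$.

Suppose $(X^0,X^1)$ is a negative local minimum. Then
$\Psi>\Lambda\ge0$, so $X^0\ne X^1$. Choose a basis $e_1,\dots,e_n$ of
determinant one with $e_1=X^1-X^0$ and $e_1,\dots,e_{n-1}\in\ker s$. Let
$H_\tau$ be the Hessian of $u$ at $(1-\tau)X^0+\tau X^1$ in this basis.
Thus $\det H_\tau=1$, and
\[
 \Lambda=\int_0^1\frac{\tau(1-\tau)}2H_\tau[e_1,e_1]\,d\tau.
\]
For $i=0,1$ there are $\mu_i>0$ and an upper triangular matrix $B_i$ with
positive diagonal such that $B_iB_i^T=\mu_iH_i^{-1}$ and $(B_i)_{nn}=1$.
Let $\lambda_i=(B_i)_{11}$, and let $\rho_i$ be the geometric mean of the
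other $n-2$ diagonal entries. Taking determinants gives
$\mu_i=\lambda_i^{2/n}\rho_i^\nu$.

The $n+1$ directions
\[
 (\lambda_0e_1,0),\qquad(0,\lambda_1e_1),\qquad(B_0e_j,B_1e_j)\quad(2\le j\le n)
\]
preserve the constraint. Let $\mathcal D$ be the sum of the second
derivatives in these directions, so that $\mathcal DG\ge0$. On a function
of $X^i$ alone, $\mathcal D$ acts as $\mu_iL$. Along the first two
directions $s$ is constant and $X^1-X^0$ is only rescaled. Along the others
we use the convexity of $\Psi$. This gives
\[
 \mathcal D\Psi\ge r(r-1)(\lambda_0^2+\lambda_1^2)\Psi
 \ge r(r-1)(\lambda_0^2+\lambda_1^2)\Lambda.
\]
Let $\widetilde B_\tau$ be the matrix $(1-\tau)B_0+\tau B_1$ with its
$(1,1)$ entry replaced by
\[
 \tilde\lambda_\tau=\bigl(\lambda_0^2\omega(1-\tau)+\lambda_1^2\omega(\tau)\bigr)^{1/2}.
\]
Differentiating under the integral in \eqref{eq:Lambda} and collecting the
terms in $H_\tau[e_1,e_1]$, we obtain
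\[
 \mathcal DG\le\Bigl(\frac n2+\kappa\Bigr)(\mu_0+\mu_1)
 -\int_0^1\tr\bigl(\widetilde B_\tau^TH_\tau\widetilde B_\tau\bigr)\,d\tau.
\]
The matrix $\widetilde B_\tau$ is triangular, the geometric mean is
concave, and $\nu\ge1$. Hence
\[
 \begin{aligned}
 \frac1n\tr\bigl(\widetilde B_\tau^TH_\tau\widetilde B_\tau\bigr)
 &\ge(\det\widetilde B_\tau)^{2/n}
 \ge\tilde\lambda_\tau^{2/n}\bigl((1-\tau)\rho_0+\tau\rho_1\bigr)^\nu\\
 &\ge\mu_0\,\omega(1-\tau)^{1/n}(1-\tau)^\nu+\mu_1\,\omega(\tau)^{1/n}\tau^\nu.
 \end{aligned}
\]
Thus $\mathcal DG\le(\frac n2+\kappa-nI)(\mu_0+\mu_1)<0$, a contradiction.
\end{proof}

\section{Directions of linear growth}\label{sec:rays}
In this section the base is $Y_0=0$, the height satisfies $h\ge1$, and
constants may depend on $u$. We have $X_0=0$, $\beta(X,X_0)=u$,
$\beta(X_0,X)=v$ and $p(X_h)=d$. By \eqref{eq:beta} and
$|X|\lesssim1+u$,
\begin{equation}\label{eq:axis}
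 u\ge td-h,\qquad u(X_h)=Td-h,\qquad|b|\lesssim d.
\end{equation}
We distinguish two cases, according to whether $d(h)$ is bounded.

\subsection{Unbounded slope}
Let $\mu(h)=\max\{x:u(y,0)\le h\}$. We first bound the normal derivative
in terms of this boundary quantity.

\begin{lemma}\label{lem:super}
If $d$ is unbounded, then $u(X)/|X|\to\infty$ as $|X|\to\infty$, and
\begin{equation}\label{eq:pbound}
 p\lesssim\mu(h)+P(h)\quad\hbox{on }\{v\le h\}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:axis}, the sublevel sets of $(1+u)/t$ are compact in
$\Omega$. Suppose $\cY\ne\R^{n-1}$. Then $g=u_e+C\ge1$ in $\Omega$ for some
horizontal vector $e\ne0$. Since $\langle t,g\rangle=0$, we have
$\cL g=0$. Set $Q=tu_{ee}=t|\nabla g|^2$. At a given point choose a basis
with $u_{ij}=\delta_{ij}$ and first vector parallel to $e$. Pogorelov's
calculation, together with $\sum_iu_{1ii}=0$, gives
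\[
 L\log u_{ee}=\sum_{i,j}u_{1ij}^2-\sum_ju_{11j}^2
 \ge\frac{u_{111}^2}{n-1}+\sum_{j>1}u_{11j}^2.
\]
Since $(\log t)_1=0$ and $\cL\log t=|\nabla\log t|^2$, completing squares
gives $\cL\log Q\ge\frac1{n-1}|\nabla\log Q|^2$. Thus
$\cL Q^{-\frac1{n-1}}\le0$. For $0<\epsilon<1$, the function
\[
 Q^{-\frac1{n-1}}+\log g+\epsilon\frac{1+u}t
\]
has a minimum in $\Omega$, whose value is bounded independently of
$\epsilon$. At the minimum point, $Q/g^2\ge c>0$. Applying $t\cL$ there
gives $0\le-Q/g^2+n\epsilon$, which is false for small $\epsilon$. Hence
$\cY=\R^{n-1}$. The convex function $u^*$ is finite at all points
$(Y,w_\xi(Y))$ and $(0,p)$. It is therefore finite everywhere, and $u$ is
superlinear.

Let $(Y',p')$ be the gradient at a point where $v\le h$, and assume
$p'>8\mu(h)$. If $\eta\in c_1E$ and $b\cdot\eta\le0$, then
\eqref{eq:c1} gives $\eta\cdot y\le\eta\cdot\hat y\le\frac13(2h+u)$, so
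$u^*(\eta,0)\le h$. For $Y=\frac14(Y'+\eta)$, convexity gives
$w(2Y)\le h$ and $u^*(Y,p'/4)\le h$. At $X(Y,0)$ we have
$u\le y\cdot Y\le w(2Y)\le h$, and hence $w_\xi(Y)\le\mu(h)$. The points
$(Y,p)$ with such $Y$ and $p'/8<p<p'/4$ thus form a convex subset of
$Du(\Omega)$ on which $\det D^2u^*=1$ and $0\le u^*\le h$. By
\eqref{eq:vol}, $|E|p'\lesssim h^{n/2}$, that is, $p'\lesssim P$.
\end{proof}

\begin{proposition}\label{prop:unbounded}
If $d$ is unbounded, then $\zeta$ is constant.
\end{proposition}
\begin{proof}
\step{The case $\liminf d/P<\infty$.}
We work along a sequence $h\to\infty$ with $d\lesssim P$, so that
$P\to\infty$. Since $u(X_h)\lesssim h$ and $u$ is superlinear,
$|X_h|=o(h)$ and $|b|=o(P)$. For each fixed $X$ and all large $h$,
\[
 \beta(X_h,X)=u(X_h)-X_h\cdot Du(X)+v(X)\le Mh,
\]
with $M$ independent of $X$. By Lemma~\ref{lem:lower}, every nonnegative
harmonic function $g$ satisfies
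\begin{equation}\label{eq:weakH}
 \limsup\frac{g(X_h)}T\lesssim\inf_\Omega\frac gt.
\end{equation}
Taking $g=p-x$ and using the gradient estimate in the core, we obtain
\[
 h(u_{tt}+u^{xx})=h|\nabla(p-x)|^2\lesssim T^2\quad\hbox{at }X_h.
\]
Thus $|x|\lesssim T$ on $\cE$, and
$P^2\approx h/u^{tt}\le hu_{tt}\lesssim T^2$. By \eqref{eq:size},
$\mu(2h)\lesssim T$ and $|x|\lesssim T$ on $O$. By \eqref{eq:pbound},
$p-x\lesssim T$ on $O$. Lemma~\ref{lem:upper} now gives
$t\zeta\lesssim T\sigma$ in $O$.

At a fixed point of $\Omega$ we have $F=-td+O(1)$ and $\hat p=-d+o(P)$.
For large $h$ this point lies in $O$, and $\sigma\le Ct/T$ there with $C$
independent of the point. So $\zeta$ is bounded. Applying \eqref{eq:weakH}
to $t(\zeta-\inf\zeta)$ and $t(\sup\zeta-\zeta)$, we see that $\zeta(X_h)$
converges both to $\inf\zeta$ and to $\sup\zeta$.

\step{A bound for $p$ in the remaining case.}
From now on $P/d\to0$. By \eqref{eq:scales}, $P/d$ is the derivative of
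$\log d$ with respect to $\log h$. Hence, for every $\epsilon>0$,
\[
 P\le d\le C_\epsilon h^\epsilon,\qquad T\ge c_\epsilon h^{1-\epsilon}.
\]
On $\{v\le h\}$ we have $\hat p\le0$ by \eqref{eq:F}, so
$p\lesssim d(h)(1+|Y|)$. Let $u(y,0)\le h$ and $x\ge1$, and minimize
$u(y',0)+\frac{2h}x|y'-y|$ over $y'$. At the minimum point,
\[
 |y'-y|\le\frac x2,\qquad u\le h,\qquad|Y|\le\frac{2h}x,\qquad v\lesssim h^2.
\]
The boundary condition gives
$\frac x2\le x'=p\le C_\epsilon h^{2\epsilon}(1+\frac hx)$. Therefore
$\mu(h)\lesssim h^{2/3}$, and by \eqref{eq:pbound},
\begin{equation}\label{eq:p23}
 p\lesssim(1+v)^{2/3}\quad\hbox{in }\cl\Omega.
\end{equation}

\step{The width of $K$ in the direction $x$.}
Since $d$ is unbounded, \eqref{eq:scales} provides a sequence $h\to\infty$
with $P\ge(\log h)^{-2}$. We claim that, along this sequence,
\begin{equation}\label{eq:xwidth}
 |x|\lesssim h^{1-\alpha}\quad\hbox{on }K,\qquad\alpha=\frac1{8r}.
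\end{equation}
Put $R=h^{1/4}$. By \eqref{eq:p23}, $Rp\le\frac v2+C_0R^3$. Set
\[
 s=t-x,\qquad\varphi=u+v+2C_0R^3-Rp,\qquad\cU=\{\varphi\le Rs\}.
\]
Then $L\varphi=2n$ and $\varphi\ge u+\frac v2+C_0R^3\ge Rp$. On
$\partial\Omega$ we have $Rs=-Rp<\varphi$. Since $u$ is superlinear, $\cU$
is a compact subset of $\Omega\cap\{s>0\}$. On $\cU$ we have
$x\le p\le s$, and so $0<t\le2s$. For $X^0,X^1\in\cU$ with the same value
of $s$, consider
\[
 G=\Lambda+\frac\kappa{2n}\Bigl(\varphi(X^0)+\varphi(X^1)
 -2^{-r}R\,|t^1-t^0|^rs^{1-r}\Bigr).
\]
This is nonnegative if $\varphi=Rs$ at one of the points. By
Proposition~\ref{prop:two}, $G\ge0$ for all such pairs.

On the core, \eqref{eq:beta} and \eqref{eq:F} give $u\lesssim Td$ and
$v\lesssim h$. The set $Du(S')-Du(X_h)$ is comparable to an ellipsoid
centered at zero, so \eqref{eq:p23} gives $|p|\lesssim h^{2/3}$ on $S'$.
Hence $\varphi\lesssim Td$ and $T\lesssim t-p\le s\lesssim Td$ there. In
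particular, $S'\subset\cU$ for large $h$. For pairs in $S'$ we have
$\Lambda\lesssim h\le Td$, so $G\ge0$ implies
\[
 |t|\lesssim\theta T\quad\hbox{on }\cE\cap\ker s,\qquad\theta=dR^{-1/r}\to0.
\]
Given $V\in K$, let $\rho=s(V)/s(X_h)$. Then
$V-\rho X_h\in C(1+|\rho|)\cE\cap\ker s$, and its $t$ component is
$-\rho T$. Thus $|\rho|\lesssim\theta$, and
$|x(V)|=|\rho|s(X_h)\lesssim\theta Td$. Since $T\le h(\log h)^2$, this
proves \eqref{eq:xwidth}.

\step{Comparison.}
Let $-k$ be the $x$ component of $b$, and let $g=t(\zeta-k)=p-(x+kt)$.
On $O$ we have $|x+kt|\lesssim h^{1-\alpha}$ by \eqref{eq:size} and
\eqref{eq:xwidth}. With \eqref{eq:p23}, this gives
$g\lesssim h^{1-\alpha}$.

For the opposite bound, let $Y$ be the horizontal gradient at a point of
$O$, so that $w(Y)\le2h$. At $X(Y/2,0)$ we have $v\le h$ and
$u\le w(Y)\le2h$. There $\hat p\le0$ and $|p|=|x|\lesssim h^{1-\alpha}$.
Hence $b\cdot Y\lesssim h^{1-\alpha}$, and on $O$,
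\[
 -g=x+kt+b\cdot Y-d-\hat p\le Ch^{1-\alpha}-\hat p.
\]
Also $-g\le|k|t$. On $\partial O\cap\Omega$ we have
$-t\hat p\lesssim h\sigma$, because $F\ge-h$ and $\sigma\ge1$. Therefore
\[
 \min\{|k|t,(-\hat p)_+\}\lesssim(dh\sigma)^{1/2}\lesssim h^{1-\alpha}\sigma
 \quad\hbox{on }\partial O\cap\Omega.
\]
Since $g=0$ on $\partial\Omega$, the maximum principle gives
$|g|\lesssim h^{1-\alpha}\sigma$ in $O$. Every fixed point of $\Omega$ lies
in $O$ for large $h$, and $\sigma=O(d/h)$ there. Thus $\zeta-k\to0$
pointwise along the sequence, and $\zeta$ is constant.
\end{proof}

\subsection{Bounded slope}
Let $\cC$ be the convex cone of vectors $A\in\cl\Omega$ with
$u(\tau A)=O(\tau)$. If $|X_j|\to\infty$ and $u(X_j)=O(|X_j|)$, every limit
of $X_j/|X_j|$ belongs to $\cC$ by convexity. Since $|X|\lesssim1+u$, it
follows that
\begin{equation}\label{eq:littleo}
 \hbox{a linear function vanishing on $\cC$ is $o(u)$ at infinity.}
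\end{equation}
Suppose $d(h)\to d_\infty<\infty$. By \eqref{eq:axis}, $b\to b_\infty$
along a sequence, and $A_1=(b_\infty,1)$ satisfies
$u(\tau A_1)\le\tau d_\infty$. Hence
\begin{equation}\label{eq:Phi}
 \Pi=d_\infty-A_1\cdot Du\ge0,\qquad\Phi=u+v+nt\Pi\ge u+v.
\end{equation}
Since $L(t\Pi)=-2$, the function $\Phi$ is harmonic. It tends to infinity
with $|X|$.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $u$ be nonquadratic. By Proposition~\ref{prop:unbounded}, $d$ is
bounded. Let $-k$ be the $x$ component of $A_1$. It suffices to find
$A_2\in\cC$ at which $x+kt\ne0$. If there is none, then $x+kt=o(\Phi)$ by
\eqref{eq:littleo}. Also $|Y|=o(\Phi)$, because
$v\ge R|Y|-\max_{|y|\le R}u(y,0)$ for every $R$. Hence
\[
 g=t(\zeta-k)=d_\infty-\Pi-b_\infty\cdot Y-(x+kt)=-\Pi+o(\Phi).
\]
We also have $-g\le|k|t$ and $\min\{|k|t,\Pi\}\le(|k|\Phi)^{1/2}$. Thus
$g=o(\Phi)$. Since $g$ is harmonic and vanishes on $\partial\Omega$, the
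maximum principle gives $|g|\le\epsilon\Phi$ for every $\epsilon>0$. So
$\zeta$ is constant, a contradiction.

Finally, $0\le u\lesssim h$ on the convex hull of $hA_1$, $hA_2$ and the
points $(0,z,0)$ with $u\le h$. By \eqref{eq:vol},
$|\{z:u(0,z,0)\le h\}|\lesssim h^{\frac{n-4}2}$. This excludes
\eqref{eq:growth}.
\end{proof}

\section{Localization and rigidity in dimension five}\label{sec:five}
Let $n=5$, and suppose that $u$ is not quadratic. Then
Theorem~\ref{thm:all} and \eqref{eq:Phi} apply. Let $Z_h\subset\R^3$ be the
convex hull of the points $\pm z$ with $u(x,z,0)\le h$ for some $x$.

\subsection{The volume of the projected sections}
The change $u(x,z,t)\mapsto u(x,z+\lambda x,t)$ preserves
\eqref{eq:main}. We use it to arrange that the plane spanned by $A_1,A_2$
contains the $x$ axis.

\begin{lemma}\label{lem:Z}
We have $|Z_h|=O(h^{1/2})$ as $h\to\infty$. Moreover, $z=0$ on $\cC$, and
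$[0,\infty)\times\R^3\subset\cY$.
\end{lemma}
\begin{proof}
The convex hull of $hA_1$, $hA_2$ and $\{u\le h\}\cap\partial\Omega$ has
volume $O(h^{5/2})$ by \eqref{eq:vol}. It contains a triangle of area
$ch^2$ in the plane of $A_1,A_2$, and its projection along this plane has
volume at least $c|Z_h|$. This proves the first assertion. For the same
reason, $\cC$ contains no three independent vectors, so it lies in that
plane. Since the sets $Z_h$ increase to $\R^3$, their diameters are
$o(h^{1/2})$.

Write $A_1=(-k,-k',1)$. On $\partial\Omega$, the inequality $\Pi\ge0$ reads
$-k\xi-k'\cdot q\le d_\infty-x$. Integrating along a ray, we obtain
\[
 u(-\tau k,-\tau k',0)\le\tau d_\infty+\tfrac12k\tau^2.
\]
Thus $ch^{1/2}k'\in Z_h$ for large $h$. This forces $k'=0$, so $z=0$ on
$\cC$.

The vector $(1,0,0)$ is not in $\cC$: we have
$u(\tau,0,1)\ge u(\tau,0,0)+\tau$, while the two rays have the same
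asymptotic slope. The only horizontal direction that can belong to $\cC$
is therefore $(-1,0,0)$. Hence $u(y,0)-Y\cdot y\to\infty$ whenever
$\xi\ge0$.
\end{proof}

By Lemma~\ref{lem:Z}, there are arbitrarily large $h$ such that
\begin{equation}\label{eq:good}
 |Z_H|\le2\Bigl(\frac Hh\Bigr)^{1/2}|Z_h|\quad\hbox{for all }H\ge h.
\end{equation}
We fix such an $h$. If $Z\subset Z'$ are symmetric convex bodies, then
$Z'\subset C\frac{|Z'|}{|Z|}Z$. Hence $Z_H\subset C(H/h)^{1/2}Z_h$. Set
\[
 \begin{gathered}
 V=h^{-1/2}|Z_h|,\qquad B=\{q:|q\cdot z|\le3h\hbox{ for all }z\in Z_h\},\\
 \delta(\xi,q)=w(\xi,q)+w(\xi,-q)-2w(\xi,0).
 \end{gathered}
\]
The number $V$ stays bounded as $h\to\infty$, and $|B|\approx h^{5/2}/V$.
If $|q\cdot z|\le H$ on $Z_H$, then $w(0,\pm q)\le H$ by convexity of $u$.
Together with the definition of $w$, this gives
\begin{equation}\label{eq:initial}
 0\le w(0,\cdot)\lesssim h\quad\hbox{on }2B,\qquad
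 \delta(0,\cdot)\ge2h\quad\hbox{on }\partial B.
\end{equation}

\subsection{Sections along a half line of bases}
We now use the bases $Y_0=(\xi,0)$ with $\xi\ge0$, and write $X_{\xi,H}$,
$d(\xi,H)$ and $P(\xi,H)$ for the quantities at height $H$. In this
subsection the constants are absolute. Since $\Pi\ge0$, the function
$d(\xi,H)$ is bounded in $H$, locally uniformly in $\xi$. Define an
increasing function $m$ on $[0,\infty)$ and an interval $J$ by
\begin{equation}\label{eq:ode}
 m'=\tfrac12d(\xi,m),\qquad m(0)=1,\qquad J=\{\xi\ge0:m(\xi)\le\epsilon h\},
\end{equation}
where $0<\epsilon<1$. By \eqref{eq:scales},
\begin{equation}\label{eq:clock}
 \int_Jd(\xi,h)\,d\xi\lesssim\int_0^{\epsilon h}\Bigl(\frac hm\Bigr)^{1-\gamma}dm
 \lesssim\epsilon^\gamma h.
\end{equation}
We show that $w(\xi,\cdot)$ changes little on $B$, up to constants, while
$\xi$ runs through $J$. This has the following consequence.

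\begin{proposition}\label{prop:window}
There is an absolute constant $\epsilon>0$ such that, for all large $h$
satisfying \eqref{eq:good}, the interval $J$ is compact and
\[
 z\in CZ_h\quad\hbox{whenever }\xi\in J\hbox{ and }
 \beta(X,X_{\xi,m(\xi)})\le h.
\]
\end{proposition}
\begin{proof}
\step{Upper bounds on the boundary.}
Convexity of $u^*$ between the two points
$(\xi,\pm q,w_\xi(\xi,\pm q))$ gives
\[
 u^*\bigl(\xi,0,w_\xi(\xi,0)+\tfrac12\partial_\xi\delta\bigr)\le w(\xi,0)+\tfrac12\delta.
\]
Since $u^*(\xi,0,w_\xi(\xi,0)+d(\xi,H))=w(\xi,0)+H$, it follows that
\[
 \partial_\xi\delta\le2d(\xi,\tfrac12\delta)\lesssim d(\xi,h)\Bigl(1+\frac\delta h\Bigr).
\]
By \eqref{eq:clock}, for small $\epsilon$,
\begin{equation}\label{eq:delta}
 \delta(\xi,q)+h\le2\bigl(\delta(0,q)+h\bigr)\quad(\xi\in J,\ q\in\R^3).
\end{equation}
Fix $\xi\in J$, and let $X_0=(x_0,z_0,0)$ be the boundary point of this
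base. For $X\in\partial\Omega$, the definition of $w$ gives
$|q\cdot(z-z_0)|\le\beta(X,X_0)+\delta(\xi,q)$. Applying this to all $q$
with $|q\cdot z'|\le H$ for $z'\in Z_H$, we obtain
\begin{equation}\label{eq:zbdry}
 z-z_0\in CZ_H\quad\hbox{if }X\in\partial\Omega,\ \beta(X,X_0)\le H,\ H\ge h.
\end{equation}
In the next two steps we assume in addition that
\begin{equation}\label{eq:nondeg}
 \delta(\xi,\cdot)\ge h\quad\hbox{on }\partial B.
\end{equation}

\step{The interior sections.}
Let $N\ge1$ be an absolute constant, chosen below. Since $P\le d$ is
bounded, $H^{-1/4}P(\xi,H)$ attains its maximum over $H\ge Nh$ at some
$H_*$. A star marks the quantities at this height, and an index $i\ge0$
those at height $H_i=2^iH_*$. By maximality,
\[
 \frac{T_*}{T_i}\le2^{-3i/4},\qquad d_i-d_*\le4\cdot2^{i/4}P_*,\qquad
 d_*-d(\xi,Nh)\le4P_*.
\]
At $X_*=X_{\xi,H_*}$ we have $\hat Y=0$, and
$\sigma_i=8T_*(d_i-d_*)/H_i+20T_*/T_i$. Moreover $X_*\in O_i$ unless
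$T_*\ge T_i/10$. In either case $\bar\sigma_i(X_*)\lesssim2^{-3i/4}$.

Fix $e\in\R^3$, and put $\varrho_i=\max_{Z_{H_i}}e\cdot z$. We claim that
\begin{equation}\label{eq:series}
 |e\cdot(z-z_0)|\le C\Bigl(\varrho_0+\sum_{i\ge1}\varrho_i\bar\sigma_i\Bigr)
 \quad\hbox{in }\Omega.
\end{equation}
At a boundary point with $H_{i-1}<F\le H_i$ we have $\bar\sigma_i=1$. So
\eqref{eq:zbdry} gives the inequality on $\partial\Omega$, and finitely many
terms suffice on each bounded set. By Lemma~\ref{lem:Z} and
\eqref{eq:littleo}, $z=o(\Phi)$. Adding a small multiple of $\Phi$ to the
right side and applying the maximum principle on large half balls proves
\eqref{eq:series}.

We apply the weak Harnack inequality \cite[Theorem~8.18]{GT} in the core to
the partial sums. The mean of $|e\cdot(z-z_0)|$ over
$X_*+\frac{c_0}4\cE_*$ is then at most $C\sum_i2^{-3i/4}\varrho_i$. Since
$z-z_0$ is affine and $e$ is arbitrary,
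\begin{equation}\label{eq:zint}
 z-z_0\in CZ'\quad\hbox{on }\{\beta(\cdot,X_*)\le2H_*\},\qquad
 Z'=\sum_{i\ge0}2^{-3i/4}Z_{H_i}.
\end{equation}
The bodies $Z_{H_i}$ are nested, so the mixed volume of any three is at
most the volume of the largest. Expanding the Minkowski sum and using
\eqref{eq:good}, we obtain
\begin{equation}\label{eq:Zprime}
 |Z'|\lesssim\sum_i2^{-3i/4}|Z_{H_i}|\lesssim\Bigl(\frac{H_*}h\Bigr)^{1/2}|Z_h|,
 \qquad Z'\subset C\Bigl(\frac{H_*}h\Bigr)^{1/2}Z_h.
\end{equation}
Let $\pi$ be the projection onto $z$. By \eqref{eq:zint},
$\pi K_*\subset CZ'$. The constants so far are independent of $N$, and we
fix $N$ so large that
\begin{equation}\label{eq:BinE}
 \{0\}\times2B\subset\tfrac12c_1E_*.
\end{equation}

We next bound $H_*$. For $q\in\partial B$, let
$X^\pm=X((\xi,\pm q),0)$. By convexity of $w$, \eqref{eq:nondeg},
\eqref{eq:delta} and \eqref{eq:initial},
\[
 h\le q\cdot(z^+-z^-)\le\delta(\xi,2q)\lesssim h,\qquad
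 \beta(X^\pm,X_0)\le q\cdot(z^+-z^-).
\]
Thus $X^+-X^-\in CK(Nh)$ by \eqref{eq:size}, and so
$\pi K(Nh)\supset cZ_h$. Put $\rho=H_*/(Nh)$. On $S_*$, \eqref{eq:beta}
gives $\beta(X,X_{\xi,Nh})\le Nh+4tP_*\lesssim H_*$. Hence
$K_*\subset C\rho K(Nh)$. The volume of an ellipsoid $K$ is comparable to
$|\pi K|$ times the length of its intersection with the $x$ axis. By
\eqref{eq:KE} and \eqref{eq:Zprime},
\[
 \rho^{1/4}\le\frac{P_*}{P(\xi,Nh)}\approx\rho^{-3/2}\frac{|K_*|}{|K(Nh)|}
 \lesssim\rho^{-3/2}\cdot\rho\cdot(N\rho)^{1/2}=N^{1/2}.
\]
We conclude that
\begin{equation}\label{eq:summary}
 H_*\approx h,\qquad cZ_h\subset\pi K_*\subset CZ_h,\qquad
 Z'\subset CZ_h,\qquad T_*\,\pi b_*\in CZ_h,
\end{equation}
the last inclusion being \eqref{eq:zint} at $X_*$.

\step{One step in $\xi$.}
Let $\|\cdot\|$ be the norm with unit ball $E_*$, and let $\Xi$ be the
largest first coordinate of a point of $E_*$. Define $l=l(\xi)>0$ by
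$\|(l,0)\|=\frac12c_1$. By \eqref{eq:summary}, the slice of $E_*$ with
first coordinate zero is comparable to $B$. So $|E_*|\approx\Xi|B|$, and
\eqref{eq:KE} gives
\begin{equation}\label{eq:PXi}
 P_*\Xi\approx V.
\end{equation}
By \eqref{eq:BinE}, $[-l,l]\times2B\subset c_1E_*$. By
\eqref{eq:summary}, $|q\cdot\pi b_*|\lesssim P_*$ on $2B$. Integrating
$w_\xi$ and using Lemma~\ref{lem:L1}, we find, for each $|\tau|\le l$, a
constant $C_\tau$ with
\begin{equation}\label{eq:step}
 \avg_{2B}\bigl|w(\xi+\tau,\cdot)-w(\xi,\cdot)-C_\tau\bigr|
 \lesssim\frac{h^{5/2}}{|B|}+lP_*\lesssim V.
\end{equation}
We use the following elementary fact. Let $f_1,f_2$ be convex on $2B$, let
$f_1$ be within $Ch$ of an affine function, and let $\vartheta\le1$. Then
\begin{equation}\label{eq:interp}
 \avg_{2B}|f_1-f_2|\le\vartheta h\quad\Longrightarrow\quad
 \sup_B|f_1-f_2|\lesssim\vartheta^{1/4}h.
\end{equation}
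Indeed, after subtraction of the affine function, both are Lipschitz on
$\frac32B$ with constant $Ch$ in the norm defined by $B$. Since $V$ is
bounded, \eqref{eq:step} and \eqref{eq:interp} give, uniformly for
$|\tau|\le l$ and $q\in B$,
\begin{equation}\label{eq:split}
 w(\xi+\tau,q)=w(\xi,q)+w(\xi+\tau,0)-w(\xi,0)+o(h).
\end{equation}

We claim that $l\gtrsim\Xi$. There is $q'$ with $\|(l,q')\|=l/\Xi$. We may
assume $l/\Xi<\frac14c_1$. Then $\|(0,q')\|>\frac14c_1$, so $q'\notin B$ by
\eqref{eq:BinE}. Choose $0<\lambda<1$ with $\lambda q'\in\partial B$, and
put $\eta=\lambda(l,q')$. By \eqref{eq:split}, \eqref{eq:nondeg} and the
convexity of $w(\cdot,0)$,
\[
 w(Y_0+\eta)+w(Y_0-\eta)-2w(Y_0)\ge\delta(\xi,\lambda q')-o(h)\ge\frac h2.
\]
By Lemma~\ref{lem:L1} and convexity, the left side is at most
$2H_*\|\eta\|/c_1\lesssim hl/\Xi$. This proves the claim.

For $|\tau|\le l$, the point $X((\xi+\tau,0),T_*)$ lies in the core
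$S'_*$. Its height with respect to the base $(\xi+\tau,0)$ is comparable to
$T_*^2/u^{tt}$, and hence to $h$. Thus $P(\xi+\tau,h)\approx P_*$ by
\eqref{eq:scales}. With \eqref{eq:PXi} and $d\ge P$, we obtain
\begin{equation}\label{eq:cost}
 \int_\xi^{\xi+l}d(\xi',h)\,d\xi'\gtrsim V.
\end{equation}

\step{Iteration.}
Put $\xi_0=0$, where \eqref{eq:nondeg} holds by \eqref{eq:initial}, and
$\xi_{j+1}=\xi_j+l(\xi_j)$. Suppose that $\xi_0,\dots,\xi_j$ belong to $J$
and satisfy \eqref{eq:nondeg}. By \eqref{eq:cost} and \eqref{eq:clock},
$(j+1)V\lesssim\epsilon^\gamma h$ for large $h$. Summing \eqref{eq:step}
and using \eqref{eq:interp}, we see that, for $0\le\xi\le\xi_{j+1}$, the
oscillation of $w(\xi,\cdot)-w(0,\cdot)$ on $B$ is at most
$C\epsilon^{\gamma/4}h$. We fix $\epsilon$ so that this is at most
$\frac h2$. Then \eqref{eq:nondeg} holds on $[0,\xi_{j+1}]$, and the
construction continues if $\xi_{j+1}\in J$.

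Since $j$ is bounded by $C\epsilon^\gamma h/V$, the sequence leaves $J$
after finitely many steps. Thus $J$ is compact and \eqref{eq:nondeg} holds
on $J$. For $\xi\in J$, the oscillation of $w(\xi,\cdot)$ on $B$ is at most
$Ch$, so $z_0=D_qw(\xi,0)\in CZ_h$. Finally, if
$\beta(X,X_{\xi,m(\xi)})\le h$, then $\beta(X,X_*)\le2H_*$ by
\eqref{eq:beta}. By \eqref{eq:zint} and \eqref{eq:summary},
$z-z_0\in CZ_h$.
\end{proof}

\subsection{The comparison argument}
Equation \eqref{eq:ode} was chosen so that the tangent planes at the points
$X_{\xi,m(\xi)}$, lowered by $m(\xi)$, have an envelope compatible with the
boundary condition.

\begin{proof}[Completion of the proof of Theorem~\ref{thm:five}]
Let $h$ and $\epsilon$ be as in Proposition~\ref{prop:window}. For
$\xi\in J$ set $W(\xi)=w(\xi,0)+2m(\xi)$ and
\[
 \varphi^\xi(X)=u(X)-\xi x-W'(\xi)t+W(\xi).
\]
By \eqref{eq:ode}, $W'=w_\xi(\xi,0)+d(\xi,m)$ is the value of $p$ at
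$X_{\xi,m(\xi)}$. Hence
\[
 \varphi^\xi=\beta(\cdot,X_{\xi,m(\xi)})+m(\xi),\qquad L\varphi^\xi=5.
\]
Let $\varphi=\min_{\xi\in J}\varphi^\xi\ge1$ and
$\cU=\{X\in\cl\Omega:\varphi\le\frac12\epsilon h\}$. By
Proposition~\ref{prop:window}, $\cU$ is compact and $z\in CZ_h$ on $\cU$.
At a point of $\cU$, the minimum over $\xi$ is not attained at the right
endpoint of $J$, where $m=\epsilon h$. At a minimizing $\xi$ we therefore
have $\partial_\xi\varphi^\xi\ge0$. On $\partial\Omega$ this reads
$W'(\xi)\ge x$, so that
\begin{equation}\label{eq:neumann}
 \partial_t\varphi^\xi=x-W'(\xi)\le0.
\end{equation}

Fix a unit vector $e\in\R^3$, and let $\varrho$ be the oscillation of
$e\cdot z$ on $\cU$. Choose $\lambda>0$ with $\lambda t\le\frac12$ on
$\cU$. For $X^0,X^1\in\cU$ with the same coordinate $t$, set
\[
 G=\Lambda+\frac\kappa5\Bigl(\varphi(X^0)+\varphi(X^1)-2\lambda t
 -\frac{\epsilon h}2\,\frac{|e\cdot(z^1-z^0)|^r}{\varrho^r}\Bigr),
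 \qquad r=5.9.
\]
Suppose that the minimum of $G$ is negative. At a minimizing pair,
$\varphi<\frac12\epsilon h$ at both points. Replace $\varphi$ near each
point by a function $\varphi^\xi$ which equals it at that point. The pair
remains a negative local minimum. By Proposition~\ref{prop:two}, it must
lie on $\partial\Omega$. Now translate both points in the direction of
increasing $t$. Since $u_t=x$ is linear on $\partial\Omega$, the derivative
of $\Lambda$ is zero. By \eqref{eq:neumann}, the derivative of $G$ is at
most $-\frac25\kappa\lambda<0$, a contradiction. Thus $G\ge0$.

Take $X^0=0$ and $X^1=(0,e,0)$. Here $\Lambda$ and
$\varphi\le\varphi^0$ are bounded independently of $h$ and $e$, so both
points belong to $\cU$ for large $h$. From $G\ge0$ we get
$\varrho\ge ch^{1/r}$, with $c>0$ depending only on $u$. Since $z\in CZ_h$
on $\cU$ and $e$ is arbitrary, the symmetric convex body $Z_h$ contains a
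ball of radius $ch^{1/r}$. Hence $|Z_h|\ge ch^{3/5.9}$ for arbitrarily
large $h$. This contradicts Lemma~\ref{lem:Z}, and $u$ is a quadratic
polynomial.
\end{proof}

\end{document}
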